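\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathbf M}
\newcommand{\N}{\mathbf N}

\begin{document}

\title[The range of operators]{The range of operators on Banach spaces with quotient $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex Banach space which has $\ell_\infty$ as a quotient. We prove that the adjoint of every operator on $X$ has an eigenvalue, unless $X$ has a quotient $E(\ell_\infty)$, where $E$ is $c_0$ or a reflexive space with an unconditional basis. This replaces both hypotheses in a theorem of Berm\'udez and Kalton by one condition, which is also necessary if the conclusion is to hold for all quotients of $X$ that map onto $\ell_\infty$. As an application, there is no topologically transitive operator on $H^\infty$, or on $\ell_\infty(Z)$ when $Z$ has non-trivial type.
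\end{abstract}

\maketitle

\section{Introduction}

This paper is prompted by the problem of deciding which Banach spaces support a topologically transitive operator (the definition is recalled in Section \ref{applications}). The adjoint of such an operator has no eigenvalue. Berm\'udez and Kalton \cite[Theorem 2.9]{BK} proved that if $X$ is a non-reflexive Grothendieck space and $X^*$ is isometric to a subspace of an L-embedded space, then for each operator $T$ on $X$ one of the cokernels $X/\overline{\mathcal R(\lambda-T)}$ is non-reflexive. Their principal case is that of a non-reflexive quotient of a von Neumann algebra, where this cokernel contains $\ell_\infty$. There is later work on operators with dense range on $\ell_\infty$ \cite{JNST} and on the existence of mixing operators \cite{Sh}, but we know of none that weakens the two hypotheses.

Neither hypothesis can just be deleted. The space $\ell_2(\ell_\infty)$ is a Grothendieck space, $c_0(\ell_\infty)$ has an L-embedded dual, and on both of them twice the backward shift is topologically transitive, as in the example of Shapiro given in \cite{BK}. We show that spaces of this kind are the only obstruction.

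If $E$ is an infinite-dimensional space with a normalized $1$-unconditional basis $(e_k)$, let $E(\ell_\infty)$ be the space of sequences $(y_k)$ in $\ell_\infty$ for which $\sum\|y_k\|e_k$ converges in $E$, with the norm of this sum. Let us call $X$ {\it large} if it has a quotient isomorphic to $\ell_\infty$. We call $X$ {\it tame} if it has no quotient isomorphic to $E(\ell_\infty)$ with $E=c_0$ or $E$ reflexive. Our main result (Theorem \ref{main}) is that for every operator $T$ on a large tame space, some $X/\overline{\mathcal R(\lambda-T)}$ is non-separable and contains $\ell_1$. The same is true jointly for any sequence of commuting operators. The hypothesis is exact: an arbitrary Banach space is tame if and only if none of its large quotients supports a topologically transitive operator (Theorem \ref{char}).

If $X^*$ embeds in an L-embedded space, tameness means just that $c_0(\ell_\infty)$ is not a quotient of $X$, and this is strictly weaker than the Grothendieck property. So we recover the theorem on von Neumann algebras. We also prove it for quotients of $H^\infty$, and we treat a class of $\ell_\infty$-sums for which both hypotheses of \cite{BK} can fail. Whether ``large'' may be replaced by ``non-reflexive Grothendieck'' in the main result is independent of ZFC (Proposition \ref{indep}). For this reason we add Theorem \ref{groth}, which does not assume largeness and contains \cite[Theorem 2.9]{BK} in full.

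The idea of starting from approximate eigenvectors in an auxiliary space comes from \cite{BK}. The new tool is a Ramsey theorem for weak$^*$-compact convex subsets of $(\ell_\infty^*)^K$ (Theorem \ref{ramsey}). For a single norm and $K=1$ it is close to the non-distortion theorems of James \cite{J2} and Partington \cite{Pa}; a different stability theorem for $\ell_\infty$ is in \cite{BRHK}. The case of several variables is what produces the spaces $E(\ell_\infty)$.

Scalars are complex unless we say otherwise, operators are bounded and linear, and subspaces are closed. We write $B_X$ and $S_X$ for the unit ball and sphere, and $\mathcal R(T)$ for the range of $T$. Recall that $X$ is a {\it Grothendieck space} if weak$^*$-null sequences in $X^*$ are weakly null, and that $V$ is {\it L-embedded} if $V^{**}=V\oplus_1V_s$ for some $V_s$. Our references for these notions are \cite{GK} and \cite{HWW}. We often use that an operator is onto if and only if its adjoint is bounded below.

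\section{Main results}

Say that $\mu\in\ell_\infty^*$ {\it lives on} $G\subset\mathbb N$ if $\mu(y)=\mu(y1_G)$ for all $y$. A {\it disjoint sequence} is a sequence $(\mu_n)$ of norm-one functionals living on pairwise disjoint sets. It defines a {\it block map} $A:\ell_\infty\to\ell_\infty$ by $Ay=(\mu_n(y))_n$. A block map takes the open unit ball onto itself, so $A^*$ is an isometry, and a product of block maps is a block map. The weak$^*$-closed subspace $M=A^*(\ell_\infty^*)$ is the {\it block} generated by $(\mu_n)$. Its unit ball is the weak$^*$-closed absolutely convex hull of the $\mu_n$. Splitting the generators, we see that each block contains infinitely many blocks living on disjoint sets.

We fix a block map $D$ whose generators are limits along free ultrafilters. Thus $\|Dy\|\le\limsup_n|y(n)|$.

\begin{Lem}\label{blocks}
(1) The intersection of a decreasing sequence of blocks contains a block.\newline
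(2) Each block contains blocks $N_\alpha$, $\alpha<\omega_1$, any countably many of which live on pairwise disjoint sets.
\end{Lem}

\begin{proof}
(1) Let $M_1\supset M_2\supset\cdots$. If $G$ is one of the disjoint sets carrying the generators of $M_j$, then restriction to $G$ has rank one on $M_j$. We choose sets $\emptyset=H_0\subset H_1\subset\cdots$ such that restriction to $H_j$ has finite rank on $M_j$, together with $\rho_j\in S_{M_j}$ living on $H_j\setminus H_{j-1}$. Indeed, given $H_{j-1}$, some normalized finite combination $\rho_j$ of generators of $M_j$ vanishes on $H_{j-1}$, and we obtain $H_j$ by adding the sets carrying these generators. Let $A$ be the block map of $(\rho_j)$. The generators of $DA$ are weak$^*$-cluster points of $(\rho_j)$, so they lie in every $M_j$.

(2) Let the generators $\mu_n$ live on disjoint sets $G_n$, and take infinite sets $I_\alpha\subset\mathbb N$, $\alpha<\omega_1$, with pairwise finite intersections. By (1) there is a block $N_\alpha$ contained in the block generated by each tail of $(\mu_n)_{n\in I_\alpha}$. It lives on $\bigcup_{n\in I_\alpha\setminus J}G_n$ for every finite $J$. Countably many of the $I_\alpha$ can be made disjoint by removing a finite set from each.
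\end{proof}

A {\it $K$-box} is a $K$-tuple $\M=(M_1,\dots,M_K)$ of blocks. Inclusion of boxes is coordinatewise, and we put $B_\M=\prod B_{M_k}$, $S_\M=\prod S_{M_k}$ and $B=B_{\ell_\infty^*}$. Distances in $(\ell_\infty^*)^K$ refer to the maximum norm. If $C$ is weak$^*$-compact and convex, so is $\{z:d(z,C)\le r\}=C+rB^K$. A non-empty partially ordered set is {\it countably closed} if each increasing sequence has an upper bound. We shall apply the next theorem to a single set $C$, but the induction needs the parameter $p$.

\begin{Thm}\label{ramsey}
Let $\M$ be a $K$-box, let $P$ be countably closed, and let $(C_p)_{p\in P}$ be an increasing family of weak$^*$-compact convex subsets of $B^K$. Suppose that
\begin{equation}\label{meets}
\text{for all $p\in P$ and $\N\subset\M$ there is $q\ge p$ with $C_q\cap S_\N\ne\emptyset$.}
\end{equation}
Then $B_\N\subset C_q$ for some $q\in P$ and some box $\N\subset\M$.
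\end{Thm}

\begin{proof}
We use induction on $K$. For $K=0$ all the products consist of one point and there is nothing to prove. Let $K\ge1$. The hypothesis persists if we replace $P$ by $\{q:q\ge p\}$ and $\M$ by a smaller box, so we may assume that no $C_p$ is empty. The number
$$\Delta(p,\N)=\sup\{d(z,C_p):z\in B_\N\}$$
decreases as $p$ increases and $\N$ shrinks. Choose successive pairs $(p_j,\N_j)$ such that $\Delta(p_j,\N_j)$ is within $1/j$ of the infimum over all pairs beyond $(p_{j-1},\N_{j-1})$. By Lemma \ref{blocks} there is a pair beyond all of these. Passing to it, we may assume that $\Delta$ has a constant value $\delta$. We have to show that $\delta=0$. Suppose not, choose an integer $m$ with $\pi/m<\delta$, and put
$$\delta'=(1-1/m)\delta+\pi/m^2<\delta.$$
From now on we write points as $(u,\rho)\in B^{K-1}\times B$ and boxes as $(\N,N)$.

{\it Step 1. Given $p$ and $(\N,N)\subset\M$, there are $q\ge p$ and $\N'\subset\N$ such that for each $u\in B_{\N'}$ some $\rho\in S_N$ satisfies $(u,\rho)\in C_q$.}

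Take $N_\alpha\subset N$ as in Lemma \ref{blocks}(2). Let $P'$ consist of all $p'=(q,(\rho_\alpha)_{\alpha<\beta})$ with $q\ge p$, $\beta<\omega_1$ and $\rho_\alpha\in S_{N_\alpha}$, ordered by increasing $q$ and extending the sequence. It is countably closed. Let $F_{p'}$ be the weak$^*$-closed convex hull of the $\rho_\alpha$. These live on disjoint sets, so for $0<\epsilon<1$ they all take the value $1-\epsilon$ at one element of $B_{\ell_\infty}$. Hence $F_{p'}\subset S_N$. The sets
$$C'_{p'}=\{u:\ (u,\rho)\in C_q\text{ for some }\rho\in F_{p'}\}$$
are weak$^*$-compact, convex and increasing. They satisfy (\ref{meets}) for the box $\N$: given $p'$ and $\N_1\subset\N$, apply the original hypothesis to $q$ and $(\N_1,N_\beta)$, and let $\rho_\beta$ be the last coordinate of the point obtained. The inductive hypothesis now gives Step 1.

{\it Step 2. Given $p$ and $(\N,N)\subset\M$, there are $q\ge p$, $u\in S_\N$ and a block $N'\subset N$ such that $d((u,\rho),C_q)\le\delta'$ for all $\rho\in B_{N'}$.}

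Take blocks $L_1,L_2,\dots\subset N$ living on disjoint sets. Apply Step 1 to each in turn, increasing $p$ and shrinking $\N$ every time. Countable closedness and Lemma \ref{blocks}(1) then give $q\ge p$, $u\in S_\N$ and $\rho_l\in S_{L_l}$ with $(u,\rho_l)\in C_q$ for all $l$. With $\omega=e^{2\pi i/m}$, the functionals
$$\sigma_n=\frac1m\sum_{j=1}^m\omega^j\rho_{nm+j}$$
form a disjoint sequence. Let $N'$ be its block. If $|\theta|=1$, then $(u,\theta\sigma_n)$ is the average of the points $(u,\theta\omega^j\rho_{nm+j})$. All of them are within $\delta$ of $C_q$, and one is within $\pi/m$. Thus $d((u,\theta\sigma_n),C_q)\le\delta'$. Taking the weak$^*$-closed convex hull gives Step 2.

{\it Step 3.} Let $P''$ consist of the pairs $(q,N')$ with $q\in P$ and $N'$ a block in $M_K$, ordered by increasing $q$ and shrinking $N'$. It is countably closed, and the sets
$$C''_{(q,N')}=\{u\in B^{K-1}:\ d((u,\rho),C_q)\le\delta'\text{ for all }\rho\in B_{N'}\}$$
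are weak$^*$-compact, convex and increasing. By Step 2 they satisfy (\ref{meets}) for $(M_1,\dots,M_{K-1})$. The inductive hypothesis yields $q$ and $(\N',N')\subset\M$ with $\Delta(q,(\N',N'))\le\delta'<\delta$, a contradiction.
\end{proof}

\begin{Prop}\label{stable}
Let $Q_k:X\to\ell_\infty$, $k\in\mathbb N$, be operators, and let $(\varphi_i)$ be a countable family of convex, norm-continuous, weak$^*$-lower semicontinuous real functions on $X^*$. Then there are block maps $A_k$ such that, for all $i$ and $K$,
$$\varphi_i\Big(\sum_{k=1}^K(A_kQ_k)^*\nu_k\Big),\qquad\nu_1,\dots,\nu_K\in\ell_\infty^*,$$
depends only on $\|\nu_1\|,\dots,\|\nu_K\|$.
\end{Prop}

\begin{proof}
For $i$, $K$ and rational $r,t_1,\dots,t_K$ consider
$$C=\Big\{(\mu_k)\in B^K:\ \varphi_i\Big(\sum t_kQ_k^*\mu_k\Big)\le r\Big\}.$$
By Theorem \ref{ramsey}, with $P$ a single point, each $K$-box contains a box $\N$ such that $S_\N$ is contained in $C$ or disjoint from it. This property passes to smaller boxes. Treating the countably many sets $C$ in turn and using Lemma \ref{blocks}(1), we find blocks $M_k=A_k^*(\ell_\infty^*)$ which work for all of them. Then $\varphi_i(\sum t_kQ_k^*\mu_k)$ is constant on $\prod_{k\le K}S_{M_k}$ for rational $t_k$, and by continuity for all real $t_k$.
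\end{proof}

\begin{Prop}\label{small}
(1) If $X$ is the closed linear span of a sequence of subspaces $X_i$, none of them large, then $X$ is not large.\newline
(2) If $Z\subset X$ is not large and $X/Z$ is tame, then $X$ is tame.
\end{Prop}

\begin{proof}
(1) Let $Q:X\to\ell_\infty$ be onto. Proposition \ref{stable}, with $\varphi_i(f)=\|f|_{X_i}\|$, gives a block map $A$ such that each $AQ|_{X_i}$ is onto or zero. So all are zero, which is absurd.

(2) Let $(Q_k):X\to E(\ell_\infty)$ be onto. In the same way there are block maps with $A_kQ_k|_Z=0$ for all $k$. Then $(A_kQ_k)$ maps $X/Z$ onto $E(\ell_\infty)$.
\end{proof}

Everything so far holds for real scalars too, with $m=2$, $\omega=-1$ and $\delta'=\delta/2$ in the proof of Theorem \ref{ramsey}.

The next two lemmas produce quotients $c_0(\ell_\infty)$. The first is a vector-valued form of a theorem of Bessaga and Pe\l czy\'nski \cite{BP}, and the second adapts the tree argument of Hagler and Johnson \cite{HJ}. In both, the inequalities are assumed for all finite sequences $(\nu_k)$ in $\ell_\infty^*$.

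\begin{Lem}\label{czero}
Suppose that $R_k:X\to\ell_\infty$ satisfy
$$\max\|\nu_k\|\le\Big\|\sum R_k^*\nu_k\Big\|\le C\max\|\nu_k\|.$$
Then $X$ has a quotient isomorphic to $c_0(\ell_\infty)$.
\end{Lem}

\begin{proof}
We have $\sum\|R_kx\|\le C\|x\|$. Let $W_n$ be the set of weak$^*$-sums $\sum_{k>n}R_k^*\nu_k$ with $\nu_k\in B$. These sets are weak$^*$-compact, absolutely convex and decreasing. For $x\in B_X$ we have $d(f,W_n)\ge|f(x)|-\sum_{k>n}\|R_kx\|$, so $d(f,W_n)$ increases to $\|f\|$.

Apply Proposition \ref{stable} to the functions $d(\cdot,W_n)$ and put $U_k=A_kR_k$. For fixed $K$, the distance $d(\sum_{k\le K}U_k^*\nu_k,W_n)$ is a continuous function of $(\|\nu_k\|)_{k\le K}$, and it increases with $n$ to a limit which is at least $\max\|\nu_k\|$. By compactness there is $n(K)\ge K$ such that it exceeds $\frac14$ when $n=n(K)$ and $\frac12\le\max\|\nu_k\|\le1$.

Choose $k_{j+1}>n(k_j)$ and let $U=(U_{k_j})_j:X\to\ell_1(\ell_\infty)$. If $\nu=(\nu_j)$ has norm one in $\ell_\infty(\ell_\infty^*)$, pick $j$ with $\|\nu_j\|\ge\frac12$. The part of $U^*\nu$ after the $j$th term lies in $W_{n(k_j)}$, so $\|U^*\nu\|\ge\frac14$. Hence $U$ is onto. Finally, the sum $Z_k$ of the first $k$ coordinates of $c_0(\ell_\infty)$ is isometric to $\ell_\infty$, and summation maps the $\ell_1$-sum of the $Z_k$ onto $c_0(\ell_\infty)$.
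\end{proof}

\begin{Lem}\label{lone}
Suppose that $c>0$, that $R_k:X\to\ell_\infty$ satisfy
$$c\sum\|\nu_k\|\le\Big\|\sum R_k^*\nu_k\Big\|\le\sum\|\nu_k\|,$$
and that $\|R_ky\|\to0$ for all $y$ in a subspace $Y$. Then $X$ has a quotient isomorphic to $c_0(\ell_\infty)$, or $X/Y$ contains $\ell_1$.
\end{Lem}

\begin{proof}
Say that $(U_j)$ is {\it derived} from $(R_k)$ if $U_j=\sum_{k\in I_j}a_kA_kR_k$, where $I_1<I_2<\cdots$ are finite sets, $\sum_{k\in I_j}|a_k|=1$, and the $A_k$ are block maps. This relation is transitive, preserves the hypotheses, and does not increase
$$\delta((R_k))=\sup_{x\in B_X}\limsup_k\|R_kx\|.$$
Take successively derived sequences, the $i$th of which minimizes $\delta$ to within $1/i$ among those derived from its predecessor. Choosing one term from each, far enough out, we get a sequence which is derived from each of them once finitely many terms are omitted. So we may assume that $\delta$ has the same value on $(R_k)$ and on all sequences derived from it. If this value $\delta$ is $0$, then $(R_k)$ maps $X$ into $c_0(\ell_\infty)$ and has adjoint bounded below, so it is onto. Assume $\delta>0$.

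Put $f_{k,n}(x)=(R_kx)(n)$. Call $G\subset\mathbb N^2$ a {\it grid} if infinitely many of its rows $\{n:(k,n)\in G\}$ are infinite. For $s\in\{-1,1\}^m$ let $s'$ be $s$ without its last entry. Starting with $G_\emptyset=\mathbb N^2$, we construct $x_m\in B_X$ and grids $G_s\subset G_{s'}$ such that
\begin{equation}\label{tree}
|f_{k,n}(x_m)-s_m\delta|\le\delta/4,\qquad s\in\{-1,1\}^m,\ (k,n)\in G_s.
\end{equation}
At stage $m$ choose distinct integers $k(s,j)$, with $k(s,j)<k(t,j+1)$ for all $s,t\in\{-1,1\}^m$, such that row $k(s,j)$ of $G_{s'}$ is infinite. Enumerate this row as $n(s,j,i)$, $i\in\mathbb N$, and put
$$(U_jx)(i)=2^{-m}\sum_ss_mf_{k(s,j),n(s,j,i)}(x).$$
The sequence $(DU_j)$ is derived from $(R_k)$. So for $\eta>0$ there is $x_m\in B_X$ with $\limsup_j\limsup_i|(U_jx_m)(i)|>\delta-\eta$. After multiplying $x_m$ by a unimodular scalar, the set
$$H=\{(j,i):\ \operatorname{Re}\,(U_jx_m)(i)>\delta-\eta\}$$
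is a grid. Delete finitely many rows of $H$, so that $\|R_{k(s,j)}x_m\|<\delta+\eta$ for all $s$ and all remaining $j$. For $(j,i)\in H$, the $2^m$ numbers $s_mf_{k(s,j),n(s,j,i)}(x_m)$ have modulus less than $\delta+\eta$, and their mean has real part greater than $\delta-\eta$. If $\eta$ was small enough, each is within $\delta/4$ of $\delta$. Thus $G_s=\{(k(s,j),n(s,j,i)):(j,i)\in H\}$ satisfies (\ref{tree}).

Given scalars $a_1,\dots,a_m$, choose $s$ with $|\sum s_ia_i|\ge\frac12\sum|a_i|$. For $y\in Y$, apply $f_{k,n}$ to $y+\sum a_ix_i$, with $(k,n)\in G_s$ and $k\to\infty$. By (\ref{tree}) this gives $\|y+\sum a_ix_i\|\ge\frac\delta4\sum|a_i|$.
\end{proof}

\begin{Prop}\label{key}
Let $X$ be tame, and let $Q_k:X\to\ell_\infty$ satisfy $\|Q_k^*\nu\|\ge\|\nu\|$ for all $k$ and $\nu$. Let $Y$ be the closure of $\{x:\sum\|Q_kx\|<\infty\}$. Then $X/Y$ contains $\ell_1$ and is non-separable.
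\end{Prop}

\begin{proof}
Replacing $Q_k$ by $c_kA_kQ_k$, with $A_k$ a block map and $0<c_k\le1$, only enlarges $Y$, and copies of $\ell_1$ lift from quotients. So for the first assertion we may assume, by Proposition \ref{stable} applied to the norm, that each $Q_k^*$ is an isometry and that $\|\sum Q_k^*\nu_k\|$ depends only on the $\|\nu_k\|$. Fix $\nu$ of norm one. The formula $\|\sum a_ke_k\|=\|\sum a_kQ_k^*\nu\|$ defines a Banach space $F$ with a normalized $1$-unconditional basis, and for finite sums
\begin{equation}\label{lattice}
\Big\|\sum Q_k^*\nu_k\Big\|=\Big\|\sum\|\nu_k\|e_k\Big\|_F.
\end{equation}

If $F$ were reflexive, then by (\ref{lattice}) the operator $(Q_k)$ would map $X$ into $F^*(\ell_\infty)$, and its adjoint would be an isometry on $F(\ell_\infty^*)$. It would then be onto, although $X$ is tame. By James's theorem \cite{J1}, therefore, $F$ has a normalized block basis $u_j=\sum_{k\in I_j}a_ke_k$ equivalent to the usual basis of $c_0$ or of $\ell_1$. Put $R_j=\sum_{k\in I_j}a_kQ_k$. Then $\|\sum R_j^*\nu_j\|=\|\sum\|\nu_j\|u_j\|_F$. Since $|a_k|\le1$ and $\|R_j\|=1$, we also have $\|R_jy\|\to0$ for $y\in Y$. Lemma \ref{czero} excludes the case of $c_0$, and Lemma \ref{lone} then shows that $X/Y$ contains $\ell_1$.

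Suppose that $Y$ and a sequence $(x_i)$ span a dense subset of $X$. Using $k+1$ coordinates for each generator, choose a block map $A_k$ with $A_kQ_kx_i=0$ for $i\le k$. Then $\sum\|A_kQ_kx\|<\infty$ on a dense set, contrary to the first assertion for $(A_kQ_k)$.
\end{proof}

\begin{Thm}\label{main}
Let $X$ be a large tame complex Banach space, and let $T_1,T_2,\dots$ be commuting operators on $X$. Then there are $\lambda_j\in\mathbb C$ such that
$$X\Big/\,\overline{\textstyle\sum_j\mathcal R(\lambda_j-T_j)}$$
is non-separable and contains $\ell_1$. In particular the $T_j^*$ have a common eigenvector, and $\sigma_p(T^*)\ne\emptyset$ for every operator $T$ on $X$.
\end{Thm}

\begin{proof}
Let $Q:X\to\ell_\infty$ be onto, and let $\mathcal A$ be the unital algebra generated by the $T_j$. Apply Proposition \ref{stable} to the functions $f\mapsto\|S^*f\|$, with $S$ in a countable dense subset of $\mathcal A$. After composing $Q$ with a block map, every $(QS)^*$, $S\in\mathcal A$, is a multiple of an isometry. Let $W$ be the closure of $\{QS:S\in\mathcal A\}$ in the operator norm. Then $W\ne\{0\}$, and $\|U^*\nu\|=\|U\|\|\nu\|$ for all $U\in W$ and $\nu\in\ell_\infty^*$.

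The maps $U\mapsto UT_j$ are commuting operators on $W$. Finitely many commuting operators on a non-zero complex Banach space have a non-empty compact joint approximate point spectrum \cite{SZ}. By compactness of $\prod_j\{\lambda:|\lambda|\le\|T_j\|\}$ we obtain scalars $\lambda_j$ and $Q_k\in S_W$ with
$$\|Q_k(\lambda_j-T_j)\|\le2^{-k},\qquad j\le k.$$
Each $Q_k^*$ is an isometry, and $\sum_k\|Q_kx\|<\infty$ for $x\in\mathcal R(\lambda_j-T_j)$. Now apply Proposition \ref{key}.
\end{proof}

For Grothendieck spaces, a simpler version of this argument works without largeness, under a hypothesis on $X^*$.

\begin{Thm}\label{groth}
Let $X$ be a non-reflexive Grothendieck space such that no subspace of $X^*$ has a shrinking Schauder decomposition into infinitely many non-reflexive spaces. Then for every operator $T$ on $X$, some $X/\overline{\mathcal R(\lambda-T)}$ is non-reflexive.
\end{Thm}

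\begin{proof}
For a separable $T$-invariant subspace $Y$, let $\Lambda(Y)$ be the set of $\lambda$ such that, for each $\epsilon>0$, $\lambda-T^*$ has norm at most $\epsilon$ on some copy of $\ell_1$ in $Y^\perp$. These sets are compact and decrease as $Y$ grows. We claim that they are non-empty.

A subspace of a Grothendieck space with reflexive quotient is a Grothendieck space \cite[Proposition 2.7]{BK}, and hence is reflexive if it is separable. So $X/Y$ is non-reflexive. As $X^*$ is weakly sequentially complete, Rosenthal's theorem gives an embedding $J:\ell_1\to Y^\perp$. By James's argument \cite{J2}, any operator defined on $\ell_1$ has norm and lower bound as close together as we wish on the span of a suitable normalized block basis. Diagonalizing and replacing $J$ by its restriction to a block basis, we may assume the following for each polynomial $p$: the supremum and the infimum of $\|p(T^*)Ja\|$, over unit vectors $a$ supported beyond $n$, tend to the same limit $|p|$. This is a seminorm with $|1|>0$ and $|zp|\le\|T\||p|$. Multiplication by $z$ on the associated Banach space has an approximate eigenvalue, and this belongs to $\Lambda(Y)$.

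By compactness some $\lambda$ lies in every $\Lambda(Y)$. Put $S=\lambda-T$. Choose inductively separable invariant subspaces $\{0\}=Y_0\subset Y_1\subset\cdots$ and copies $Z_k\subset Y_{k-1}^\perp$ of $\ell_1$, such that $\|S^*|_{Z_k}\|\le2^{-k}$ and $Y_k$ is $1$-norming for $Z_1+\dots+Z_k$. Then $(Z_k)$ is a monotone Schauder decomposition of its closed span, and $\|S^*g_j\|\to0$ for each bounded block sequence $(g_j)$. If $X/\overline{\mathcal R(S)}$ were reflexive, the kernel of $S^{***}$ would lie in $X^*$ by \cite[Theorem 2.8]{BK}. Every weak$^*$-cluster point of $(g_j)$ in $X^{***}$ would then be a weak cluster point in $X^*$, and hence $0$. So the decomposition would be shrinking.
\end{proof}

We turn to examples. The first proposition shows that Theorem \ref{groth} contains \cite[Theorem 2.9]{BK}.

\begin{Prop}\label{Lemb}
Suppose that $X^*$ is isomorphic to a subspace of an L-embedded space. Then no subspace of $X^*$ has a shrinking Schauder decomposition into infinitely many non-reflexive spaces. Hence $X$ is tame if and only if it has no quotient isomorphic to $c_0(\ell_\infty)$.
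\end{Prop}

\begin{proof}
By \cite[Theorem 2.5]{BK}, if $U$ is an operator on a subspace $Z$ of an L-embedded space and $U^{**}$ is injective, then the operator induced on $Z^{**}/Z$ is bounded below. Let $P_k$ be the coordinate projections of a shrinking decomposition of $Z$, and put $U=\sum2^{-k}P_k$. Then $U^*$ has dense range, so $U^{**}$ is injective. But $2^{-k}$ is an eigenvalue of the induced operator whenever $P_kZ$ is non-reflexive, so this happens only finitely often. For the last assertion, note that if $E$ is reflexive, the natural decomposition of $E(\ell_\infty)^*=E^*(\ell_\infty^*)$ is shrinking.
\end{proof}

This applies to all quotients of $C^*$-algebras \cite{HWW}. A Grothendieck space has no quotient $c_0(\ell_\infty)$. The converse fails even for $C^*$-algebras, since $\ell_\infty\oplus c_0$ is tame by Proposition \ref{small}.

For $H^\infty$ we need a known weighted truncation lemma, which goes back to the work of Bourgain \cite{B2}. We include a proof by the method of Kislyakov \cite{Ki}. Call $w\in L_2(\mathbb T)$ {\it regular} if $w>0$ and its conjugate function satisfies $|\tilde w|\le2w$. A sum of regular functions is regular. Each positive $w_0\in L_2$ has a regular majorant of norm at most $2\|w_0\|_2$, namely $\sum_{j\ge0}2^{-j}w_j$ with $w_{j+1}=|\tilde w_j|$.

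\begin{Lem}\label{trunc}
Let $w$ be regular, $\varphi\in H^\infty$ and $\int(|\varphi|-1)_+w^2<\eta$. Then there is $\psi\in H^\infty$ with $\|\psi\|_\infty\le81$ and $\int|\varphi-\psi|w^2\le252\eta$.
\end{Lem}

\begin{proof}
Choose a regular $v$ with $v^2\ge(|\varphi|-1)_+w^2$ and $\int v^2\le4\eta$. Then $|\varphi|\le(w+v)^2/w^2$. Put $g=(w+i\tilde w)/(w+v+i\tilde w+i\tilde v)$. On the circle, $|g|\le3w/(w+v)$ and $|1-g|\le3v/(w+v)$. The denominator has positive real part and so is outer, whence $g\in H^\infty$. Let $\psi=\varphi g^2(3-2g)$. Then $|\psi|\le81$. Since $\varphi-\psi=\varphi(1-g)^2(1+2g)$, we also have $|\varphi-\psi|w^2\le63v^2$.
\end{proof}

\begin{Prop}\label{Hinfty}
$H^\infty$ is tame.
\end{Prop}

\begin{proof}
It is a Grothendieck space \cite{B1}, so $c_0(\ell_\infty)$ is not a quotient. Suppose that $E(\ell_\infty)$ is a quotient with $E$ reflexive, and let $F=E^*$, with basis $(e_k)$. Then $F(\ell_1)$ embeds in $(L_1/H^1_0)^{**}$. By local reflexivity there is a constant $b$ with the following property. For all $K$ and $N$ there are $f_{k,n}\in L_1$, $k\le K$, $n\le N$, with $\|f_{k,n}\|_1\le b$ and
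$$\|a\|_{F(\ell_1)}\le\Big\|\sum a_{k,n}f_{k,n}\Big\|_{L_1/H^1_0}\le b\|a\|_{F(\ell_1)}$$
for every scalar matrix $a$. For $k\le K$ and $\epsilon\in\{-1,1\}^N$, the Hahn--Banach theorem gives $h_{k,\epsilon}\in B_{H^\infty}$ with $\int f_{l,n}h_{k,\epsilon}=\delta_{kl}\epsilon_n$. Let $\varphi_{k,n}$ be the average of $\epsilon_nh_{k,\epsilon}$ over $\epsilon$. These functions are biorthogonal to the $f_{k,n}$, and $\sum_n|\varphi_{k,n}|^2\le1$ by Bessel's inequality. Choose regular $w_{k,n}$ with $w_{k,n}^2\ge|f_{k,n}|$ and $\int w_{k,n}^2\le5b$.

For $n_1,\dots,n_K\le N$ put $\varphi=\sum_k\varphi_{k,n_k}$ and $w=\sum_kw_{k,n_k}$. Since $(|\varphi|-1)_+\le\sum_{l\ne k}|\varphi_{l,n_l}|$ for each $k$,
$$\int(|\varphi|-1)_+w^2\le K\sum_k\sum_{l\ne k}\int|\varphi_{l,n_l}|w_{k,n_k}^2.$$
The average of the right side over all $(n_k)$ is at most $5bK^3N^{-1/2}$. So for $N$ large and some $(n_k)$, Lemma \ref{trunc} gives $\psi\in H^\infty$ with $\|\psi\|_\infty\le81$ and $\int|\varphi-\psi|w^2\le\frac12$. Then $\operatorname{Re}\int f_{k,n_k}\psi\ge\frac12$ for all $k$, and hence $\sum_{k\le K}t_k\le162\,b\,\|\sum_{k\le K}t_ke_k\|_F$ for $t_k\ge0$. As $K$ is arbitrary, $F$ is isomorphic to $\ell_1$, a contradiction.
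\end{proof}

\begin{Prop}\label{sums}
Suppose that the spaces $X_n^*$ have type $p>1$ with a common constant $\tau$. Then $X=(\sum\oplus X_n)_{\ell_\infty}$ is tame.
\end{Prop}

\begin{proof}
For $f\in X^*$ and $G\subset\mathbb N$, let $|f|(G)$ be the norm of $f$ on the vectors supported in $G$. This is a finitely additive measure of mass $\|f\|$. Suppose that $(Q_k):X\to E(\ell_\infty)$ is a surjection of norm one, and put $f_{k,m}(x)=(Q_kx)(m)$.

There is a constant $b$ such that, for all $k$, $N$ and $\epsilon\in\{-1,1\}^N$, some $x_\epsilon\in bB_X$ has $f_{k,m}(x_\epsilon)=\epsilon_m$ for $m\le N$. Let $x_{k,m}$ be the average of $\epsilon_mx_\epsilon$. Then $\|x_{k,m}\|\le b$ and $f_{k,m}(x_{k,m})=1$. For $g_m\in X_n^*$,
$$\Big|\sum_mg_m(x_{k,m}(n))\Big|\le b\mathop{\rm Ave}_\epsilon\Big\|\sum_m\epsilon_mg_m\Big\|\le b\tau\Big(\sum_m\|g_m\|^p\Big)^{1/p}.$$
So for fixed $k$, each $n$ lies in at most $L=(2b\tau)^{p/(p-1)}$ of the sets $G_{k,m}=\{n:\|x_{k,m}(n)\|>\frac12\}$. Also $|f_{k,m}|(G_{k,m})\ge2c$, where $c=1/(4b)$.

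Carry this out with $N=N_k$, where $\sum L/N_k<c$, and choose $m_k\le N_k$ independently and uniformly at random. Put $f_k=f_{k,m_k}$ and $G_k=G_{k,m_k}$. The expectation of $|f_k|(\bigcup_{l<k}G_l)$ is at most $\sum_lL/N_l$. By Fatou's lemma, for some choice of $(m_k)$ this quantity is less than $c$ for infinitely many $k$. For those $k$ there is $y_k\in B_X$, supported in $G_k\setminus\bigcup_{l<k}G_l$, with $|f_k(y_k)|>c$. Put $y_k=0$ for the others. The coordinatewise sum $Ja=\sum a_ky_k$ defines an operator $J:\ell_\infty\to X$. Since $\|Q_kx\|\to0$ for all $x$, the sequence $(J^*f_k)$ is weak$^*$-null. Phillips's lemma gives $f_k(y_k)\to0$, a contradiction.
\end{proof}

A space has non-trivial type if and only if its dual does, so $\ell_\infty(Z)$ is tame whenever $Z$ has non-trivial type. For super-reflexive $Z$ this space was recently shown to be a Grothendieck space \cite{LLWZ}. If instead $Z$ is a separable non-reflexive space of type $2$ \cite{J3}, then $\ell_\infty(Z)$ satisfies neither hypothesis of \cite{BK}. It has $Z$ as a quotient, and its dual contains $Z^*$, which is not weakly sequentially complete, whereas L-embedded spaces are.

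\begin{Thm}\label{main2}
The conclusion of Theorem \ref{main} holds in each of the following cases:\newline
(1) $X$ is a non-reflexive quotient of a von Neumann algebra or of $H^\infty$;\newline
(2) $X$ is a large quotient of a $C^*$-algebra and has no quotient isomorphic to $c_0(\ell_\infty)$;\newline
(3) $X$ is a large quotient of $\ell_\infty(Z)$, where $Z$ has non-trivial type.\newline
In case (1) the cokernel contains $\ell_\infty$, and so the joint eigenspace of the adjoints contains $\ell_\infty^*$.
\end{Thm}

\begin{proof}
Tameness passes to quotients, so (2) and (3) follow from Propositions \ref{Lemb} and \ref{sums}. Every non-weakly compact operator defined on a von Neumann algebra (\cite{Pf}, \cite[Proposition 2.10]{BK}) or on $H^\infty$ \cite{B1} is an isomorphism on a copy of $\ell_\infty$. So these are Grothendieck spaces, and each of their non-reflexive quotients contains $\ell_\infty$, necessarily complemented. Thus in (1) the space $X$ is large, and it is tame by Propositions \ref{Lemb} and \ref{Hinfty}. The cokernel given by Theorem \ref{main} is again a non-reflexive quotient.
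\end{proof}

\section{Applications to hypercyclic operators}\label{applications}

An operator $T$ on $X$ is {\it topologically transitive} if, for any non-empty open sets $U$ and $V$, the set $T^nU$ meets $V$ for some $n\ge1$. It is {\it mixing} if this happens for all large $n$. On a separable space topological transitivity is the same as hypercyclicity, and on any space it implies $\sigma_p(T^*)=\emptyset$ \cite[Proposition 3.3]{BK}.

\smallskip
{\it Example.} Every space $E(\ell_\infty)$ supports a mixing operator. Indeed, $I+S$ is mixing whenever the spaces $\mathcal R(S^n)\cap\ker S^n$ span a dense set \cite{Sh}. This applies to $S(y_1,y_2,\dots)=(2^{-1}y_2,2^{-2}y_3,\dots)$, for which their union contains all finitely non-zero sequences.

\begin{Thm}\label{char}
For any complex Banach space $X$ the following are equivalent:\newline
(1) $X$ is tame.\newline
(2) For every operator $T$ on a large quotient $Z$ of $X$, some $Z/\overline{\mathcal R(\lambda-T)}$ is non-separable and contains $\ell_1$.\newline
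(3) $\sigma_p(T^*)\ne\emptyset$ for every operator $T$ on a large quotient of $X$.\newline
(4) No large quotient of $X$ supports a topologically transitive operator.\newline
(5) No large quotient of $X$ supports a mixing operator.\newline
(6) If subspaces $Y_1\subset Y_2\subset\cdots$ have dense union in $X$, then some $X/Y_k$ is not large.
\end{Thm}

\begin{proof}
Theorem \ref{main} shows that (1) implies (2). Each of (2), (3) and (4) implies the next, and (5) implies (1) by the Example. If (6) fails, there are $Q_k:X\to\ell_\infty$ vanishing on $Y_k$ with $\|Q_k^*\nu\|\ge\|\nu\|$, and Proposition \ref{key} shows that (1) fails. If $X$ maps onto $E(\ell_\infty)$, the preimages of the sums of the first $k$ coordinates violate (6).
\end{proof}

\begin{Thm}\label{appli}
None of the spaces in Theorem \ref{main2} supports a topologically transitive operator. In particular there is no such operator on $H^\infty$, or on $\ell_\infty(Z)$ if $Z\ne\{0\}$ has non-trivial type.
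\end{Thm}

\begin{proof}
By Theorem \ref{main2}, the adjoint of every operator on these spaces has an eigenvalue.
\end{proof}

The remaining remarks concern the hypotheses. First, the assumption on type cannot be omitted from Proposition \ref{sums}. If $q:\ell_1\to\ell_2(c_0)$ is a quotient map, then taking the weak$^*$-limit of $(qx_n)$ along a free ultrafilter maps $\ell_\infty(\ell_1)$ onto $\ell_2(\ell_\infty)$.

Secondly, Theorem \ref{main} fails for $\aleph_1$ commuting operators, even on a commutative von Neumann algebra. On $L_\infty(\{-1,1\}^{\omega_1})$, let $T_\alpha$ be multiplication by the coordinate $r_\alpha$ followed by integration in that coordinate. These operators commute and $T_\alpha^2=0$, so a common eigenvector of the adjoints would vanish on all their ranges. But each $x$ depends on only countably many coordinates, and $x=T_\alpha(r_\alpha x)$ for every other $\alpha$.

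Thirdly, largeness cannot be exchanged in ZFC for the corresponding assumption of \cite{BK}.

\begin{Prop}\label{indep}
Under Martin's axiom and the negation of the continuum hypothesis, the conclusion of Theorem \ref{main} holds for every tame non-reflexive Grothendieck space. Under the continuum hypothesis, some such space supports a topologically transitive operator.
\end{Prop}

\begin{proof}
Under the first assumption, every real non-reflexive Grothendieck space maps onto real $\ell_\infty$ \cite{HLO}. Apply this to the real space underlying $X$, whose complexification is the direct sum of $X$ and its complex conjugate. By Proposition \ref{small} one summand is large, and hence both are.

Under the continuum hypothesis, Talagrand \cite{T} constructed an infinite compact space $\Omega$ such that real $C(\Omega)$ is a Grothendieck space with no quotient $\ell_\infty$. The complex space $\ell_2(C(\Omega))$ is a non-reflexive Grothendieck space \cite{GK}. By the real form of Proposition \ref{small}(1) it is not large, so it is tame. Twice the backward shift is topologically transitive on it, by \cite[Proposition 3.2]{BK}.
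\end{proof}

Berm\'udez and Kalton asked for a characterization of the non-separable spaces which support a topologically transitive operator. Theorem \ref{char} answers this only up to passage to large quotients. For instance, $X=\ell_\infty(\Gamma)\oplus c_0(\ell_\infty)$ is not tame, yet if $|\Gamma|>2^{\mathfrak c}$ then $\sigma_p(T^*)\ne\emptyset$ for every $T$ on $X$. Indeed, the second summand lies in an invariant subspace $Y$ of density $\mathfrak c$. Infinitely many coordinate functionals of $\ell_\infty(\Gamma)$ agree on $Y$, so $X/Y$ is a non-reflexive quotient of $\ell_\infty(\Gamma)$, and Theorem \ref{main2} applies to it.

We have not been able to decide the following question: {\em can the cokernel in Theorem \ref{main} always be chosen to be large?}

\end{document}
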